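\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}
\def\N{\mathbb{N}}
\def\Ca{2^{\mathbb{N}}}
\def\bS{\mathbf{\Sigma}}
\def\bP{\mathbf{\Pi}}
\def\bD{\mathbf{\Delta}}
\def\x{\mathbf{x}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\Cov{\textup{\textsf{Cov}}}
\def\VL{\textup{\textsf{V=L}}}
\def\Su{\textup{\textsf{S}}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{On the hierarchy of structure functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sets that occur in analysis usually come with a promise about their complexity: they are closed, or $F_\sigma$, or Borel of some rank. The structure functional $\Omega_\Gamma$ of Normann and Sanders decides whether a set in the class $\Gamma$, given only by its characteristic function, is empty. We determine how the strength of $\Omega_\Gamma$ in Kleene's S1-S9 depends on $\Gamma$. Along the Borel hierarchy, the difference hierarchies that refine it, and the projective hierarchy, $\Omega_\Lambda$ is computable in $\Omega_\Gamma$ and $\exists^2$ only in the trivial case $\Lambda\subseteq\Gamma$. Here $\Lambda$ is assumed to be closed under intersection with closed sets. For $\Gamma\subseteq F_\sigma$ we prove this in $\ZFC$, which yields $\aleph_1$ degrees between the functionals for closed and for ambivalent sets. Beyond $F_\sigma$ the statement fails if $\VL$, and we prove it in Solovay's model and from large cardinals. Under the same hypotheses, strictness extends to the Wadge hierarchy at finite Borel ranks, and the supremum functionals of the Baire classes form a proper hierarchy.
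\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation and overview}
This paper is about the following task, studied in Kleene's higher-order computability theory S1-S9 (\cite{Kle,LN}):
\begin{center}
\emph{given the characteristic function of a set of reals, decide if the set is empty.}
\end{center}
For arbitrary sets, this task is Kleene's quantifier $\exists^3$. One would like to know how much is gained from a promise that the input is, say, closed or Borel of a given rank. Normann and Sanders make the question precise as follows.

\begin{defi}
For a family $\Gamma$ of subsets of $\Ca$, the \emph{structure functional} $\Omega_\Gamma$ is defined exactly on $\Gamma$. It maps $\emptyset$ to $0$ and all other sets in $\Gamma$ to $1$. We write $\Omega_\Lambda\le\Omega_\Gamma$ if $\Omega_\Lambda$ is computable in $\Omega_\Gamma$ and $\exists^2$.
\end{defi}

These functionals calibrate ordinary mathematics. The functional $\Omega_C$ for closed sets is equivalent to finding codes for open sets, suprema of upper semi-continuous functions, and the functions in the theorems of Urysohn and Tietze (\cite{NS24}). The functional $\Omega_{\bD}$ for the \emph{ambivalent} sets, i.e.\ the class $\bD^0_2$, has a similar cluster of equivalents (\cite{NS26}).

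Much less is known about how such functionals compare. By \cite[\S4]{NS24}, $\Omega_{F_\sigma}$ is \emph{lame}: together with $\exists^2$ it computes no more reals than $\exists^2$ does. By contrast, $\Omega_{G_\delta}$ computes the Suslin functional $\Su^2$, and even $\exists^3$ if $\VL$. It is also announced there that $\Omega_C$ cannot decide the emptiness of countable sets. Normann and Sanders leave the relative computability of the $\Omega_\Gamma$ for future research, and they argue that non-normal functionals need a scale of their own.

\smallskip

We show that for structure functionals the classical hierarchies of descriptive set theory are such a scale, level by level. A \emph{pointclass} is a non-empty family of subsets of $\Ca$ closed under continuous preimages, and $\check\Gamma$ consists of the complements of the sets in $\Gamma$. The difference classes $D_\eta(\bS^0_\xi)$ are recalled in Section \ref{pc}.

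\begin{defi}\label{std}
The \emph{standard classes} are the following.
\begin{itemize}
\item The \emph{low} ones are $D_\eta(\bS^0_1)$ and $\check D_\eta(\bS^0_1)$ for $\omega\le\eta<\omega_1$, and the classes $L_n$ for $1\le n<\omega$. Here $L_n=\check D_n(\bS^0_1)$ for odd $n$ and $L_n=D_n(\bS^0_1)$ for even $n$.
\item The \emph{high} ones are $D_\eta(\bS^0_\xi)$ and $\check D_\eta(\bS^0_\xi)$ for $2\le\xi<\omega_1$ and $1\le\eta<\omega_1$, which include $\bS^0_\xi$ and $\bP^0_\xi$, and the projective classes $\bS^1_n$ and $\bP^1_n$ for $n\geq 1$.
\end{itemize}
\end{defi}

Thus $L_1$ is the class of closed sets and $L_2$ that of locally closed sets. The omitted difference classes give no new degrees: a set in the omitted class of level $n+1$ has an interior point or lies in $L_n$. In the next three theorems, $F$ is a total functional of type two, for instance $\exists^2$.

\begin{thm}[$\ZFC$]\label{A}
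Let $\Lambda$ be a standard class, let $\Gamma\subseteq\bS^0_2$ be a pointclass, and let $F$ be Borel. Then $\Omega_\Lambda$ is computable in $\Omega_\Gamma$ and $F$ if and only if $\Lambda\subseteq\Gamma$.
\end{thm}

In particular, $\Omega_C$ cannot decide the emptiness of a locally closed set, and the clusters of \cite{NS24} and \cite{NS26} are separated by $\aleph_1$ degrees:
\[
\Omega_C<\Omega_{L_2}<\Omega_{L_3}<\cdots<
\begin{matrix}\Omega_{D_\omega(\bS^0_1)}\\ \Omega_{\check D_\omega(\bS^0_1)}\end{matrix}<
\begin{matrix}\Omega_{D_{\omega+1}(\bS^0_1)}\\ \Omega_{\check D_{\omega+1}(\bS^0_1)}\end{matrix}
<\cdots<\Omega_{\bD}<\Omega_{F_\sigma}.
\]
The two functionals in each column are incomparable.

If $\VL$, the equivalence in Theorem \ref{A} fails for every Borel pointclass $\Gamma\not\subseteq\bS^0_2$ (Corollary \ref{line}). To go further we therefore need a hypothesis. We use a regularity property $\Cov$ of definable sets, which holds in Solovay's model (Section \ref{reg}). \emph{Definable} always means definable from reals and ordinals.

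\begin{thm}[$\Cov$]\label{B}
Let $\Lambda$ be a standard class, let $\Gamma$ be a standard class or any pointclass of Borel sets, and let $F$ be definable. Then $\Omega_\Lambda$ is computable in $\Omega_\Gamma$ and $F$ if and only if $\Lambda\subseteq\Gamma$.
\end{thm}

\begin{thm}[$\Cov$]\label{C}
Let $\Lambda$ be a non-self-dual Wadge class of finite Borel rank that contains the closed sets and is closed under intersection with them. Let $F$ be definable. Then $\Omega_\Lambda$ is not computable in $\Omega_\Gamma$ and $F$ for any pointclass $\Gamma\subsetneq\Lambda$.
\end{thm}

For projective $F$, both conclusions also follow from large cardinals (Corollary \ref{large}). Some restriction on $\Lambda$ in Theorem \ref{B} is necessary: at Borel rank $\omega$ there is a non-trivial reduction between two dual classes (Theorem \ref{exc}).

\smallskip

The difficulty in all three theorems is that a program can nest oracle calls to transfinite depth, quantifying over all reals at each level. Our method has two steps. A descent through the computation isolates one oracle call that notices small additions to the input, while all computations below it ignore them. We then combine many independent additions into one admissible input, on which this call receives a set outside $\Gamma$.

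Several ingredients are borrowed. Lemma \ref{borel} is a uniform version of the lameness argument in \cite{NS24}. Lemma \ref{rice} is a variant of the Rice--Shapiro theorem; see \cite{Sel} for topological versions. The property $\Cov$ is modelled on Solecki's covering theorem \cite{Sol}. Section \ref{wadge} builds on the countably based functionals of Wainer and Hartley (\cite{Har}), which are applied to partial oracles in \cite{NS22}. The use of a generic countable set in Section \ref{proofA} is familiar from Friedman's Borel diagonalisation theorem \cite{Fri}. Finally, our results are analogous to the hierarchy theorems for \emph{cardinalities} of pointclasses under determinacy (\cite{Hjo,AHN}), which we do not use.

\subsection{Preliminaries and definitions}
We work in $\ZFC$ and refer to \cite{Kec} for descriptive set theory. A subset of $\Ca$ is identified with its characteristic function on $\N^\N$.

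\subsubsection{Kleene's computability theory}
We use the extension of S1-S9 to partial oracles from \cite[\S5]{NS24}. By the computation tree theorem in \cite[\S5.3]{NS24}, a program with oracles $\Omega_\Gamma$ and $F$ and input $X$ is described by a tree of \emph{nodes}. The tree does not depend on $X$. Each node is coded by a real, from which its kind is computable. There are four kinds, and the \emph{value of a node on $X$} is defined inductively.
\begin{itemize}
\item A \emph{leaf} carries a number, which is its value.
\item A \emph{sequential node} $\nu$ has a child $\nu^-$, its \emph{guard}, and children $\nu^a$ for $a\in\N$. If $\nu^-$ has value $a$ and $\nu^a$ has value $b$, then $\nu$ has value $b$.
\item A \emph{query node} $\nu$ has children $\nu^n$ for $n\in\N$. If each $\nu^n$ has a value $y(n)$, then $\nu$ has value $F(y)$ or $X(y)$, as specified by the node.
\item An \emph{$\Omega$-node} $\nu$ has children $\nu^w$ for $w\in\N^\N$. If they all have values, and these form the characteristic function of a set $Y_\nu(X)\in\Gamma$, then $\nu$ has value $\Omega_\Gamma(Y_\nu(X))$.
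\end{itemize}
Arithmetic, definition by cases, application of a real, $\beta$-reduction and the unfolding of fixed points all give sequential nodes.

A node is \emph{visited on $X$} if, whenever the path from the root to it passes from a sequential node $\lambda$ to $\lambda^a$, the guard $\lambda^-$ has value $a$ on $X$. If the root has a value on $X$, then the visited nodes form a well-founded tree and all have values. The program \emph{computes $\Omega_\Lambda$} if the root has value $\Omega_\Lambda(X)$ on every $X\in\Lambda$. It may also converge on other inputs. Hence the `if' parts of Theorems \ref{A} and \ref{B} are trivial, and enlarging $\Gamma$ does not harm a program. `Below' always means `strictly below'.

\begin{lem}\label{borel}
Let $\Gamma\subseteq\bS^0_2$ and let $F$ be Borel. Let $E$ be Polish and let $X_e$, $e\in E$, be the sections of a Borel subset of $E\times\Ca$. On any Borel set of pairs $(e,\nu)$ such that $\nu$ has a value on $X_e$, this value is a Borel function of $(e,\nu)$.
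\end{lem}
\begin{proof}
We may assume that $E\subseteq\N^\N$ and, suppressing a parameter, that all data are $\Delta^1_1$. Define a relation $J(e,\nu,a)$ inductively by the rules for values, with two changes. At a query node we require $y\in\Delta^1_1(e,\nu)$. At an $\Omega$-node we generate $J(e,\nu,0)$ if $J(e,\nu^w,0)$ for all $w$, and $J(e,\nu,1)$ if $J(e,\nu^w,1)$ for some $w\in\Delta^1_1(e,\nu)$. By the theorems on restricted quantification and on monotone $\Pi^1_1$-induction (\cite[4D.3, 7C.8]{Mos}), $J$ is $\Pi^1_1$. By induction, $J(e,\nu,a)$ holds for at most one $a$.

We claim that it holds if $\nu$ has value $a$ on $X_e$, and argue by induction on the computation. The induction hypothesis shows that the real $y$ at a query node, and the set $Y_\nu(X_e)$ at an $\Omega$-node, are $\Delta^1_1(e,\nu)$. The latter set is $\sigma$-compact, so it has an element in $\Delta^1_1(e,\nu)$ unless it is empty (\cite[\S4F]{Mos}). This proves the claim, and Suslin's theorem gives the lemma.
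\end{proof}

\subsubsection{Some pointclasses}\label{pc}
Fix $1\le\xi,\eta<\omega_1$ and $i\in\{0,1\}$. Give an ordinal $\alpha\le\eta$ the \emph{label} $i$ if it has the parity of $\eta$, and the label $1-i$ otherwise. A \emph{rank function} is a map $r:\Ca\to\eta+1$ such that $\{r\le\alpha\}\in\bS^0_\xi$ for all $\alpha<\eta$. The sets $\{x: r(x)\text{ has label }1\}$ form the class $D_\eta(\bS^0_\xi)$ if $i=0$, and its dual if $i=1$.

These classes lie in $\bD^0_{\xi+1}$, and they are closed under intersection with $\bD^0_\xi$ sets. Every standard class is closed under intersection with closed sets. For $L_n$, put $r=0$ off the closed set. For $\xi=1$ and infinite $\eta$, first replace $r$ by $2+r$, and then use rank $0$ or $1$ off the closed set. Every standard class contains the closed sets, has a complete set and is not self-dual (\cite[\S22.E, \S37.A]{Kec}).

\emph{Wadge's lemma} says that if $A,B$ are Borel and $A$ is not a continuous preimage of $B$, then $B$ is a continuous preimage of the complement of $A$ (\cite[21.14]{Kec}). Thus, in Theorems \ref{A} and \ref{B}, $\Lambda\not\subseteq\Gamma$ implies $\Gamma\subseteq\check\Lambda$; this is evident when one of the classes is projective. Also, a Borel set that is not $\bP^0_\gamma$ is $\bS^0_\gamma$-hard, and dually.

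For closed $T\subseteq\Ca$, let $\Gamma(T)$ be the family of traces on $T$ of sets in $\Gamma$. We identify finite and countable powers of $\Ca$ with $\Ca$.

\begin{lem}[Gluing]\label{glue}
For each standard $\Lambda$ there is $i\in\{0,1\}$ with the following property. Let $B_n\in\Lambda$, and let the sets $G_n$ be pairwise disjoint, open if $\Lambda$ is low, and $F_\sigma$ if $\Lambda$ is high. Then $\Lambda$ contains the set that agrees with $B_n$ on $G_n$ and takes the value $i$ off $\bigcup_nG_n$.
\end{lem}
\begin{proof}
For a projective class take $i=0$. For a difference class, use a rank function of $B_n$ on $G_n$, and the rank $\eta$ elsewhere.
\end{proof}

\begin{lem}[Index sets]\label{rice}
Let $\Lambda$ be standard, let $C\in\Lambda$, and let $\mathcal F\subseteq\Lambda$ be non-empty with $\emptyset\notin\mathcal F$. Then there is $D\subseteq\Ca\times\Ca$ in $\Lambda$, with only countably many distinct sections $D_t$, such that $D_t\in\mathcal F$ if and only if $t\in C$.
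\end{lem}
\begin{proof}
If $\Lambda$ is projective, take $D=C\times B$ with $B\in\mathcal F$. The same works for a difference class over $\bS^0_\xi$ if some $B\in\mathcal F$ is $\bD^0_\xi$. Suppose there is no such $B$.

Take any $B\in\mathcal F$, with rank function $r$. Choose $V_k\in\bD^0_\xi$ and $\alpha_k<\eta$ such that $\{r\le\alpha\}=\bigcup\{V_k:\alpha_k\le\alpha\}$ for all $\alpha<\eta$. Write $C=\bigcap_kC_k$ with $C_k\in\bS^0_\xi$ decreasing. Let $D$ be given by the rank function
\[
r'(t,x)=\min\big(\{\eta\}\cup\{\alpha_k: t\in C_k,\ x\in V_k\}\big).
\]
If $t\in C$, then $D_t=B$. Otherwise $D_t$ depends only on the finite set $\{k:t\in C_k\}$ and is $\bD^0_\xi$, so $D_t\notin\mathcal F$.
\end{proof}

\subsubsection{Some regularity properties}\label{reg}
`Almost all' means `comeagre many'. We use the Kuratowski--Ulam theorem, the topological zero-one law and Mycielski's theorem (\cite[8.41, 8.46, 19.1]{Kec}). We also use the following form of the first (\cite[Theorem A.1]{MT}): if $f$ is a continuous open map between Polish spaces, a set with the Baire property is comeagre provided it is comeagre in almost all fibres of $f$.

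\begin{defi}
Let $\mathcal C$ be a family of closed subsets of a Polish space $E$. A set $W\subseteq E$ has the \emph{covering property} for $\mathcal C$ if one of the following holds:
\begin{itemize}
\item $W$ is covered by countably many members of $\mathcal C$;
\item there are a non-empty Polish space $Z$ and a continuous $f:Z\to W$ such that $f^{-1}(C)$ is nowhere dense for all $C\in\mathcal C$.
\end{itemize}
$\Cov$ states that every definable $W$ has the covering property for every definable $\mathcal C$.
\end{defi}

Analytic sets have the covering property for every $\mathcal C$ (\cite{Sol}). Indeed, write $W=f[\N^\N]$ and let $Z$ be the set of points having no neighbourhood whose image is countably covered.

$\Cov$ implies that definable sets have the Baire property: taking for $\mathcal C$ the closed nowhere dense sets, every non-meagre definable set has a non-meagre analytic subset. The next lemma is proved by a well-known argument (compare \cite{Fen}).

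\begin{lem}\label{solovay}
If $\kappa$ is inaccessible and $G$ is generic for $\mathrm{Col}(\omega,{<}\kappa)$, then $\Cov$ holds in $V[G]$.
\end{lem}
\begin{proof}
We use the factorisation and homogeneity of the L\'evy collapse (\cite{Sov}). We may assume that all parameters lie in $V$. Let $\mathcal C_0$ be the countable family of those closed sets coded in $V$ that are contained in a member of $\mathcal C$. If $\mathcal C_0$ covers $W$, we are done.

Otherwise take $z\in W\setminus\bigcup\mathcal C_0$. It is added by $\mathrm{Col}(\omega,\lambda)$ for some $\lambda<\kappa$. So there are a name $\dot z$ and a condition $p$ forcing that $\dot z\in W\setminus\bigcup\mathcal C_0$ holds after the L\'evy collapse. In $V[G]$, the $V$-generic $g\in\lambda^\omega$ extending $p$ form a Polish space $Z$, and $f(g)=\dot z^g$ maps $Z$ continuously into $W\setminus\bigcup\mathcal C_0$.

For $q\le p$, the closure of $f[\{g\in Z:q\subseteq g\}]$ is coded in $V$, since it meets a basic open set just in case some extension of $q$ forces $\dot z$ into that set. This closure is not in $\mathcal C_0$, so no member of $\mathcal C$ contains it. Hence $f^{-1}(C)$ has empty interior for all $C\in\mathcal C$.
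\end{proof}

\section{Isolating an oracle call}\label{iso}
\subsection{Introduction}
This section contains the part of the argument common to Theorems \ref{A} and \ref{B}. Fix a standard class $\Lambda$ with complete set $A$, and put $\Gamma=\check\Lambda$. Suppose, towards a contradiction, that some program computes $\Omega_\Lambda$ from $\Omega_\Gamma$ and $F$.
\begin{itemize}
\item In Section \ref{desc} we find an $\Omega$-node that is sensitive to small additions to the input, while the nodes below it are not.
\item In Section \ref{wit} we reduce the problem to combining such additions without disturbing the children of this node.
\end{itemize}

\subsection{A descent theorem}\label{desc}
A \emph{piece} is a pair $\x=(K,X)$ with $K\subseteq\Ca$ compact, $X\subseteq K$ and $X\in\Lambda$. If $\Lambda$ is high, every clopen set is \emph{admissible} for $\x$. If $\Lambda$ is low, the admissible sets are the clopen sets disjoint from $K$. For admissible $U$ and meagre $M$, put
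\[
\Ext(\x,U,M)=\{\text{pieces }(K',X'):K\subseteq K',\ X'\cap K=X,\ K'\setminus K\subseteq U\setminus M\}.
\]
We always write $\x'=(K',X')$, and similarly for other decorations. If $\x'\in\Ext(\x,U,M)$, $U'\subseteq U$ and $M'\supseteq M$, then $\Ext(\x',U',M')\subseteq\Ext(\x,U,M)$.

Let $P\supseteq K$ be compact with $P\setminus K\subseteq U$. Then
\begin{equation}\label{add}
X\cup g^{-1}(A)\in\Lambda\quad\text{for every continuous }g:P\setminus K\to\Ca.
\end{equation}
In the low case, $P\setminus K=P\cap U$ is compact, and we glue along $U$ and its complement. In the high case, we glue along $K$ and a clopen partition of its complement. In both cases we then intersect with $P$.

\begin{defi}
A node $\mu$ with a value on $X$ is \emph{stable at $(\x,U)$} if there is a meagre set $M$, called a \emph{support}, such that for all $\x'\in\Ext(\x,U,M)$:
\begin{itemize}
\item $\mu$ has the same value on $X'$ as on $X$;
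\item if $\mu$ is an $\Omega$-node, then $Y_\mu(X')\subseteq Y_\mu(X)$.
\end{itemize}
\end{defi}

\begin{lem}\label{shrink}
Let $\mu$ be unstable at $(\x,U)$, and let $Q$ be compact, nowhere dense and disjoint from $K$. Then $\mu$ is unstable at $(\x,U')$ for some clopen $U'\subseteq U\setminus Q$.
\end{lem}
\begin{proof}
Otherwise, let $M$ be the union of $Q$ and of supports for the countably many $U'$. If $\x'\in\Ext(\x,U,M)$, then the compact set $K'\cap U$ misses $Q$, so it lies in some $U'$. Thus $M$ is a support at $(\x,U)$.
\end{proof}

\begin{thm}\label{descent}
There are a piece $\x$, an admissible $U$, a dense meagre $F_\sigma$ set $M_*$ and an $\Omega$-node $\nu$ with the following properties.
\begin{itemize}
\item[(a)] $\nu$ is visited on $X'$ for every $\x'\in\Ext(\x,U,M_*)$.
\item[(b)] For each meagre $M\supseteq M_*$ there is $\x'\in\Ext(\x,U,M)$ with $Y_\nu(X')\not\subseteq Y_\nu(X)$.
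\item[(c)] If $\x'\in\Ext(\x,U,M_*)$ and $U'\subseteq U$ is admissible for $\x'$, then every node below $\nu$ that is visited on $X'$ is stable at $(\x',U')$.
\end{itemize}
\end{thm}
\begin{proof}
Call $(\x,U,M_*,\nu)$, with $\nu$ a node of any kind, a \emph{candidate} if (a) holds and $\nu$ is unstable at $(\x,U)$. The root is a candidate with $\x_0=(\emptyset,\emptyset)$, $U_0=\Ca$ and a countable dense $M_0$, because it distinguishes $\emptyset$ from every singleton.

First, we show that some candidate satisfies (c). Suppose not. We construct candidates $(\x_n,U_n,M_n,\nu_n)$. Given the $n$-th, let $\x_{n+1}$ and $U'$ witness the failure of (c). Among the nodes below $\nu_n$ that are visited on $X_{n+1}$ and unstable at $(\x_{n+1},U')$, choose $\nu_{n+1}$ of least depth, and choose a guard if there is one of that depth. Then all guards consulted on the way from $\nu_n$ to $\nu_{n+1}$ are stable. Let $M_{n+1}\supseteq M_n$ be a meagre $F_\sigma$ set containing supports for them. Then $(\x_{n+1},U',M_{n+1},\nu_{n+1})$ is a candidate.

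Each $M_m\setminus K_m$ is a countable union of compact nowhere dense sets, and these miss all later $K_n$. By Lemma \ref{shrink} and bookkeeping, we can shrink $U'$ to $U_{n+1}$ so that we still have a candidate, and so that each of these compact sets misses some $U_n$.

Let $K_\infty$ be the closure of $\bigcup_nK_n$. Since $K_\infty\subseteq K_n\cup U_n$ for all $n$, we have $K_\infty\setminus K_m\subseteq U_m\setminus M_m$ for all $m$. Glue the sets $X_{n+1}$ by Lemma \ref{glue}, along $G_n=K_{n+1}\setminus K_n$ in the high case and along $G_n=U_n\setminus U_{n+1}$ in the low case. Intersect the result with $K_\infty$. This gives $X_\infty\in\Lambda$ with $X_\infty\cap K_n=X_n$ for all $n$. Hence $\x_\infty\in\Ext(\x_n,U_n,M_n)$ for all $n$, so every $\nu_n$ is visited on $X_\infty$. This contradicts well-foundedness.

Secondly, fix a candidate satisfying (c). The children of $\nu$ visited on $X$ are stable at $(\x,U)$. The node $\nu$ is not a leaf. If it were sequential, the supports of its two visited children would together support it. If it were a query node, the same would hold for the supports of its children together with the queried point. So $\nu$ is an $\Omega$-node.

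Suppose that (b) fails for $M$. If $Y_\nu(X)=\emptyset$, then $M$ supports $\nu$. If $w\in Y_\nu(X)$, then the union of $M$ and a support of $\nu^w$ does. Both are impossible, so (b) holds.
\end{proof}

\subsection{Witnesses}\label{wit}
Fix $\x,U,M_*,\nu$ as in Theorem \ref{descent}. We also fix a compact $T\subseteq\Ca$ and $C\in\Lambda$ with $C\cap T\notin\Gamma(T)$. In the high case we take $T=\Ca$ and $C=A$. In the low case we use the following classical fact.

\begin{lem}
If $\Lambda$ is low, then $T$ can be chosen countable.
\end{lem}
\begin{proof}
Let $\Lambda$ have level $\eta$, let $T$ be a copy of $\omega^\eta+1$, and let $r$ be the Cantor--Bendixson rank on $T$. Composed with a retraction onto $T$, this is a rank function and defines $C\in\Lambda$. Suppose that a rank function $r'$ defines a set in $\check\Lambda$ with the same trace on $T$. Then $r(t)$ and $r'(t)$ have opposite parity for all $t\in T$.

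We show $r'(t)>r(t)$ by induction on $r(t)$. For $\beta<r(t)$, the point $t$ is a limit of points of rank $\beta$, at which $r'>\beta$. As $\{r'\le\beta\}$ is open, $r'(t)>\beta$. So $r'(t)\ge r(t)$, and parity excludes equality. This is absurd at the point of rank $\eta$.
\end{proof}

A \emph{witness} is a triple $z=(w,P,\rho)$, where $w\in\Ca$, the set $P\supseteq K$ is compact, $P^*:=P\setminus K\subseteq U\setminus M_*$, and $\rho:\Ca\times\Ca\to\Ca$ is continuous, such that the sets
\[
X_{z,t}=X\cup\{x\in P^*:\rho(t,x)\in A\}
\]
satisfy
\begin{equation}\label{witeq}
w\in Y_\nu(X_{z,t})\iff t\in C\qquad(t\in T).
\end{equation}
Here $(P,X_{z,t})\in\Ext(\x,U,M_*)$ by \eqref{add}. The set $P^*$ is $\sigma$-compact and misses the dense set $M_*$, so it is meagre. It is non-empty, since $C\cap T$ is neither $\emptyset$ nor $T$.

\begin{lem}\label{exist}
For every meagre $M$ there is a witness with $P^*\cap M=\emptyset$ for which there are only countably many distinct sets $X_{z,t}$.
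\end{lem}
\begin{proof}
By (b), take $(P,X')\in\Ext(\x,U,M\cup M_*)$ and $w\in Y_\nu(X')\setminus Y_\nu(X)$. The family $\mathcal F=\{B\in\Lambda:w\in Y_\nu(X\cup(B\cap P^*))\}$ contains $X'$ but not $\emptyset$. Take $D$ from Lemma \ref{rice} and write $D=\rho^{-1}(A)$.
\end{proof}

Compact sets carry the Vietoris topology, and continuous maps the uniform topology. A \emph{generic family} is a continuous map $z\mapsto(w_z,P_z,\rho_z)$ from a non-empty Polish space $Z$ to witnesses such that
\begin{equation}\label{gen}
\text{for every meagre $M$, almost all $z\in Z$ satisfy }P_z^*\cap M=\emptyset.
\end{equation}
Let $\mathcal C$ consist of the closed sets $\{(w,P,\rho):P\cap Q\ne\emptyset\}$, where $Q$ is compact, nowhere dense and disjoint from $K$. By Lemma \ref{exist}, countably many of these do not cover the set of witnesses. For meagre $M$, countably many such $Q$ cover $M\setminus K$. Hence the covering property for $\mathcal C$ yields a generic family.

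Given a generic family, a closed set $S\subseteq T$ and a continuous $\zeta:S\to Z$, put
\[
P_\zeta=K\cup\bigcup_{t\in S}P_{\zeta(t)},\qquad X_\zeta=X\cup\bigcup_{t\in S}X_{\zeta(t),t},\qquad\x_\zeta=(P_\zeta,X_\zeta).
\]
The set $P_\zeta$ is compact. Call $\zeta$ \emph{separated} if the sets $P^*_{\zeta(t)}$ are pairwise disjoint. In that case, the map sending $x\in P_\zeta\setminus K$ to the unique $t$ with $x\in P^*_{\zeta(t)}$ has closed graph and compact target, so it is continuous. Thus $\x_\zeta\in\Ext(\x,U,M_*)$ by \eqref{add}.

\begin{lem}\label{goal}
There is no separated $\zeta:T\to Z$ such that, for every $t\in T$, the child $\nu^{w_{\zeta(t)}}$ has the same value on $X_\zeta$ as on $X_{\zeta(t),t}$.
\end{lem}
\begin{proof}
By (a), $Y_\nu(X_\zeta)\in\Gamma$. By \eqref{witeq}, its preimage under the continuous map $t\mapsto w_{\zeta(t)}$ would be $C\cap T$, which is not in $\Gamma(T)$.
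\end{proof}

To refute the existence of the program, it remains to construct such a $\zeta$.

\section{The hierarchy up to $F_\sigma$}\label{low}
\subsection{Introduction}
We prove Theorem \ref{A} and the low case of Theorem \ref{B}. In the low case, Theorem \ref{descent} only provides stability under additions at a positive distance from the input. The sets $P^*_{\zeta(t)}$ in Lemma \ref{goal}, however, accumulate at one another. We bridge this gap by a zero-one law.

Until Section \ref{proofA} we assume that $\Gamma\subseteq\bD^0_2$, and that either $F$ is Borel, or $\Cov$ holds and $F$ and $\Gamma$ are definable. In both cases the sets to which we apply category arguments have the Baire property. In the first case this is because, by Lemma \ref{borel}, they become analytic on a dense $G_\delta$ set where the relevant node has a value.

\subsection{Computing with generic inputs}
The next lemma applies to any program that computes a structure functional $\Omega_\Lambda$ from $\Omega_\Gamma$ and $F$.

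\begin{lem}\label{agree}
Let $E$ be a non-empty Polish space and $(X_\zeta)_{\zeta\in E}$ a Borel family of sets, almost all in $\Lambda$. Let $X^\circ\in\Lambda$, and let $\mu_0$ be visited on $X^\circ$ and on almost all $X_\zeta$. Assume the following.
\begin{itemize}
\item[(i)] For each $y$, almost all $\zeta$ satisfy $X_\zeta(y)=X^\circ(y)$.
\item[(ii)] If $\mu$ is an $\Omega$-node at or below $\mu_0$ that is visited on almost all $X_\zeta$, and $V$ is clopen, then $\{\zeta:Y_\mu(X_\zeta)\cap V\neq\emptyset\}$ is meagre or comeagre.
\end{itemize}
Then $\mu_0$ has the same value on $X^\circ$ and on almost all $X_\zeta$.
\end{lem}
\begin{proof}
We prove the conclusion for every $\mu$ at or below $\mu_0$ that is visited on $X^\circ$ and on almost all $X_\zeta$. We use induction on the well-founded tree of nodes visited on $X^\circ$. Leaves are trivial. At a sequential node, apply the induction hypothesis first to the guard and then to the child it selects. At a query node, apply it to all children and use (i).

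Let $\mu$ be an $\Omega$-node. By the induction hypothesis, for each $w$ we have
\begin{equation}\label{ih}
w\in Y_\mu(X^\circ)\iff w\in Y_\mu(X_\zeta)\quad\text{for almost all }\zeta.
\end{equation}
This settles the case $Y_\mu(X^\circ)\ne\emptyset$. Suppose $Y_\mu(X^\circ)=\emptyset$. By (ii), there is one closed set $L$ that is the closure of $Y_\mu(X_\zeta)$ for almost all $\zeta$. Since $Y_\mu(X_\zeta)$ is $G_\delta$, it is comeagre in $L$ for these $\zeta$. If $L\ne\emptyset$, the Kuratowski--Ulam theorem gives a single $w\in L$ that lies in $Y_\mu(X_\zeta)$ for almost all $\zeta$. This contradicts \eqref{ih}, so $L=\emptyset$.
\end{proof}

\subsection{The low classes}
\begin{thm}\label{lowthm}
Let $\Lambda$ be low. Suppose that $F$ is Borel, or that $\Cov$ holds and $F$ is definable. Then $\Omega_\Lambda$ is not computable in $\Omega_{\check\Lambda}$ and $F$.
\end{thm}
\begin{proof}
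Suppose otherwise, and use the notation of Section \ref{iso}, with $T$ countable. The set of witnesses is Borel by Lemma \ref{borel} if $F$ is Borel, and it is definable in the other case. So there is a generic family $Z$. Each $P_z^*=P_z\cap U$ is compact and nowhere dense.

Let $C(T,Z)$ be the Polish space of continuous maps. As $T$ is zero-dimensional, evaluation at finitely many distinct points is an open map. We shall prove the following.
\begin{quote}
\emph{Claim.} Let $t\in T$, $z\in Z$ and $E=\{\zeta\in C(T,Z):\zeta(t)=z\}$. Almost all $\zeta\in E$ are separated and give $\nu^{w_z}$ the same value on $X_\zeta$ as on $X_{z,t}$.
\end{quote}
Granting this, apply the Kuratowski--Ulam theorem to evaluation at $t$. It shows that almost all $\zeta\in C(T,Z)$ are separated and satisfy the requirement of Lemma \ref{goal} at $t$. Since $T$ is countable, some $\zeta$ does so at every $t$, contradicting that lemma.

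\smallskip

By \eqref{gen} and Kuratowski--Ulam, almost all $\zeta\in E$ are separated. We apply Lemma \ref{agree} with $X^\circ=X_{z,t}$ and $\mu_0=\nu^{w_z}$. This node is visited on the required inputs by (a). Condition (i) holds because, by \eqref{gen}, a given point misses $P^*_{\zeta(u)}$ for all $u\ne t$, for almost all $\zeta$. To verify (ii), fix $\mu$ and $V$ as there and put
\[
H=\{\zeta\in E:Y_\mu(X_\zeta)\cap V\ne\emptyset\}.
\]
Let $S$ be a clopen neighbourhood of $t$ in $T$. Then $E=C(T\setminus S,Z)\times E_S$, where $E_S=\{\theta\in C(S,Z):\theta(t)=z\}$. We write $\zeta=\sigma\cup\theta$ accordingly. For almost all $\theta\in E_S$ the following holds: for almost all $\sigma$, the map $\sigma\cup\theta$ is separated and $\mu$ is visited on $X_{\sigma\cup\theta}$. Fix such a $\theta$.

Let $\lambda$ be any node below $\nu$ that is visited on $X_\theta$. By (c), it is stable at $(\x_\theta,U')$ for each clopen $U'\subseteq U\setminus P_\theta$. Let $M$ be the union of supports for these countably many $U'$. For almost all $\sigma$, the compact set $P_{\sigma\cup\theta}\setminus P_\theta$ misses $M$, by \eqref{gen}, and it lies in some $U'$. Therefore:
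\begin{itemize}
\item[($\dagger$)] for almost all $\sigma$, the node $\lambda$ has the same value on $X_{\sigma\cup\theta}$ as on $X_\theta$, and $Y_\lambda(X_{\sigma\cup\theta})\subseteq Y_\lambda(X_\theta)$ if $\lambda$ is an $\Omega$-node.
\end{itemize}
Applying ($\dagger$) successively to the guards consulted between $\nu$ and $\mu$, we see that $\mu$ is visited on $X_\theta$. If $Y_\mu(X_\theta)\cap V=\emptyset$, then ($\dagger$) for $\mu$ gives $\sigma\cup\theta\notin H$ for almost all $\sigma$. If $w\in Y_\mu(X_\theta)\cap V$, then ($\dagger$) for $\mu^w$ gives $\sigma\cup\theta\in H$ for almost all $\sigma$. So, for every $S$ and almost all $\theta\in E_S$, the section $\{\sigma:\sigma\cup\theta\in H\}$ is meagre or comeagre.

Suppose that $H$ is neither meagre nor comeagre. Then there are $\zeta_1,\zeta_2\in E$ and $\varepsilon>0$ such that $H$ is comeagre in the $\varepsilon$-ball around $\zeta_1$ and meagre in the $\varepsilon$-ball around $\zeta_2$. Choose $S$ so small that $\zeta_1$ and $\zeta_2$ stay within $\varepsilon/3$ of $z$ on $S$. The $\theta\in E_S$ that stay within $\varepsilon/3$ of $z$ form a non-empty open set. For almost all of them, the section of $H$ is comeagre near $\zeta_1{\restriction}(T\setminus S)$ and meagre near $\zeta_2{\restriction}(T\setminus S)$. This contradicts the previous paragraph. Hence (ii) holds, and the claim follows.
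\end{proof}

\subsection{The first main theorem}\label{proofA}
\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\Lambda\not\subseteq\Gamma$ and that a program computes $\Omega_\Lambda$ from $\Omega_\Gamma$ and $F$. Then $\Gamma\subseteq\check\Lambda$, so $\Lambda$ is high by Theorem \ref{lowthm}.

First suppose $\bP^0_2\subseteq\Lambda$. View $\N^\N$ as a $G_\delta$ subset of $\Ca$. The bodies of trees on $\N$ then form a Borel family of $G_\delta$ sets. By Lemma \ref{borel} the set of ill-founded trees would be Borel, which it is not.

The only remaining case is $\Lambda=\bS^0_2$, where $\Gamma\subseteq\bD^0_2$. Apply Lemma \ref{agree} to the root, with $E=(\Ca)^\N$, $X_\zeta=\{\zeta(n):n\in\N\}$ and $X^\circ=\emptyset$. Condition (i) is clear. The sets in (ii) are invariant under finite permutations of the coordinates, so (ii) is the topological zero-one law. Thus the program declares almost every $X_\zeta$ empty, a contradiction.
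\end{proof}

\section{The hierarchy beyond $F_\sigma$}
\subsection{Introduction}
Throughout this section, we assume that $\Cov$ holds and that $F$ is definable.
\begin{itemize}
\item In Section \ref{high} we complete the proof of Theorem \ref{B}.
\item In Section \ref{wadge} we prove Theorem \ref{C}. General Wadge classes need not satisfy the gluing lemma, so we use a second form of the descent, with countable supports.
\end{itemize}

\subsection{The high classes}\label{high}
\begin{proof}[Proof of Theorem \ref{B}]
It suffices to show that $\Omega_\Lambda$ is not computable in $\Omega_{\check\Lambda}$ and $F$. By Theorem \ref{lowthm} we may assume that $\Lambda$ is high. Suppose there is a program, and use the notation of Section \ref{iso}, with $T=\Ca$.

Enrich a witness $z=(w,P,\rho)$ by a sequence of compact nowhere dense sets whose union $N$ contains $P^*$ and supports $\nu^w$ at $((P,X_{z,t}),U)$ for every $t$. The witnesses from Lemma \ref{exist} can be enriched, by (c), because only countably many pieces $(P,X_{z,t})$ occur. The set of enriched witnesses is definable. So $\Cov$ yields a generic family $Z$ in which each $z$ comes with such a set $N_z$, whose code depends continuously on $z$.

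The relation
\[
\{(z,z'):P^*_{z'}\cap N_z\ne\emptyset\}
\]
is Borel and has meagre vertical sections by \eqref{gen}, so it is meagre. It contains the diagonal, so $Z$ has no isolated points. Mycielski's theorem gives a continuous $\zeta:\Ca\to Z$ with $P^*_{\zeta(u)}\cap N_{\zeta(t)}=\emptyset$ whenever $u\ne t$. Then $\zeta$ is separated, and for every $t$ we have
\[
\x_\zeta\in\Ext\big((P_{\zeta(t)},X_{\zeta(t),t}),\,U,\,N_{\zeta(t)}\big).
\]
Hence $\nu^{w_{\zeta(t)}}$ has the same value on $X_\zeta$ as on $X_{\zeta(t),t}$. This contradicts Lemma \ref{goal}.
\end{proof}

\subsection{Arbitrary Wadge classes}\label{wadge}
Fix $\gamma\ge2$ and $A\in\bD^0_{\gamma+1}\setminus\bD^0_\gamma$, and let $\Lambda$ be the class of continuous preimages of $A$. By Wadge's lemma, $\Lambda$ includes $\bS^0_\gamma$ or $\bP^0_\gamma$. Thus any two disjoint $\bS^0_\gamma$ sets are separated by a set in $\Lambda$. Moreover, $\Lambda$ contains all countable sets or all co-countable sets. We fix one of these two kinds that is included in $\Lambda$ and call its members \emph{simple}.

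\begin{lem}\label{extend}
Let $L\subseteq\Ca$ be closed, let $g:L\to\Ca$ be a homeomorphism, and let $I,O$ be disjoint $F_\sigma$ sets that miss $L$. Then some $B\in\Lambda$ satisfies $B\cap L=g^{-1}(A)$, $I\subseteq B$ and $B\cap O=\emptyset$.
\end{lem}
\begin{proof}
Let $R$ be the closed set of points having no neighbourhood in which $A$ is $\bD^0_2$. It is non-empty by compactness, and $A\setminus R$ is $\bD^0_2$. So if a clopen set $V$ meets $R$, then $A\cap V\cap R$ is not $\bD^0_2$, and it is $F_\sigma$-hard or $G_\delta$-hard in $V\cap R$. Hence, given two disjoint $F_\sigma$ sets, some continuous map into $V\cap R$ sends the first into $A$ and the second into its complement.

Put $L_0=g^{-1}(R)$. Partition the complement of $L_0$ into maximal basic clopen sets $V_k$, and choose $x_k\in L_0$ nearest to $V_k$. The set $g^{-1}(A)\cap V_k$ is $\bD^0_2$, since $g[L\cap V_k]$ is compact and misses $R$. So there is a continuous $\varphi_k:V_k\to R$, with values within $2^{-k}$ of $g(x_k)$, that sends the points of $I\cup g^{-1}(A)$ into $A$ and those of $O\cup(L\setminus g^{-1}(A))$ into its complement. The union $\varphi$ of $g{\restriction}L_0$ and the $\varphi_k$ is continuous. Take $B=\varphi^{-1}(A)$.
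\end{proof}

\begin{thm}[$\Cov$]\label{strict}
Let $\Gamma$ be a definable pointclass containing neither $A$ nor its complement. Then $\Omega_\Lambda$ is not computable in $\Omega_\Gamma$ and $F$.
\end{thm}
\begin{proof}
Suppose there is a program. A countable set $S$ \emph{determines} a node at $X\in\Lambda$ if the node has the same value on all sets in $\Lambda$ that agree with $X$ on $S$. For a countable partial function $q$ from $\Ca$ to $\{0,1\}$, write $X\models q$ if $X\in\Lambda$ and $X$ extends $q$.

\smallskip

\emph{Step 1: descent.} There are $q$, $X\models q$ and a node $\nu$ such that:
\begin{itemize}
\item[(a$'$)] $\nu$ is visited on every $X'\models q$;
\item[(b$'$)] no countable set determines $\nu$ at $X$;
\item[(c$'$)] for $X'\models q$, every node below $\nu$ visited on $X'$ is determined at $X'$ by some countable set.
\end{itemize}
Indeed, the root satisfies (a$'$) and (b$'$) with $q=X=\emptyset$. If (c$'$) fails at $X'$, choose an offending node as in Theorem \ref{descent}, so that the guards leading to it are determined at $X'$. Extend $q$ by the restriction of $X'$ to sets that determine them. Then (a$'$) and (b$'$) hold for the new node and $X'$. If this went on forever, a simple set extending all the functions $q$ would have an infinite branch of visited nodes. So the process stops. As in Theorem \ref{descent}, the final $\nu$ is an $\Omega$-node.

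\smallskip

\emph{Step 2: tests.} Consider tuples $z=(w,(s_n)_{n\in\N},b,m)$, where $w,b\in\Ca$, the $s_n\in\Ca$ are distinct, and $m\subseteq\N$. For $X'\models q$ put $\delta(X')=\{n:X'(s_n)\ne b(n)\}$. Put
\[
\ex(z)=\{s_n:n\in m\text{ or }b(n)\ne X(s_n)\}.
\]
Let $j\in\{0,1\}$. We call $z$ a \emph{test} of type $(\mathrm I,j)$ or $(\mathrm{II},j)$ if $\ex(z)$ misses $\dom q$ and the corresponding condition holds.
\begin{itemize}
\item[(I)] $m=\{0\}$ and $b(0)=0$. On any $X'\models q$, the child $\nu^w$ has value $j$ if $\delta(X')=\emptyset$, and value $1-j$ if $\delta(X')=\{0\}$.
\item[(II)] $m$ is infinite. On any $X'\models q$, the child $\nu^w$ has value $j$ if $\delta(X')$ is a finite subset of $m$, and value $1-j$ if $\delta(X')$ is a cofinite subset of $m$.
\end{itemize}

We claim that for every countable $S\supseteq\dom q$ there is a test with $\ex(z)\cap S=\emptyset$. By (b$'$), there is $X'\in\Lambda$ agreeing with $X$ on $S$ such that some child $\nu^w$ has different values on $X$ and $X'$. By (c$'$), some countable $S'\supseteq S$ determines $\nu^w$ at both sets. Let $D$ be the set of points in $S'$ where $X$ and $X'$ differ.

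For finite or cofinite $H\subseteq D$, let $X_H$ be the simple set that is constant off $S'$ and differs from $X$ within $S'$ exactly on $H$. Let $v(H)$ be the value of $\nu^w$ on $X_H$. Then $v(\emptyset)\ne v(D)$. Let $(s_n)$ enumerate an infinite superset of $S'$ that determines $\nu^w$ at all these countably many sets $X_H$.

Suppose that $v(H)\ne v(H')$ for some $H,H'$ differing in one point. Arrange that this point is $s_0$ and that $s_0\notin X_H$. Then $b(n)=X_H(s_n)$ gives a test of type I. Otherwise $D$ is infinite, and $v$ is constant on the finite sets and on the cofinite sets. Then $b(n)=X_\emptyset(s_n)$ and $m=\{n:s_n\in D\}$ give a test of type II. In both cases $\ex(z)\cap S'\subseteq D$, which proves the claim. As there are only four types, one type works for all $S$. We fix it.

\smallskip

\emph{Step 3: combining tests.} For each point $x$ and each $n$, the tuples with $s_n=x$ and with $n\in m$ or $b(n)\ne X(x)$ form a closed set. By Step 2, countably many of these sets do not cover the tests of our type. So $\Cov$ gives a continuous family of such tests, indexed by a Polish space $Z$, in which each point lies in $\ex(z)$ for only meagrely many $z$.

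The Borel relation `$\ex(z')$ contains some $s_n(z)$' is therefore meagre, and it contains the diagonal. By Mycielski's theorem there is a continuous family of tests $z_t=(w_t,(s_n(t))_n,b_t,m_t)$, $t\in\Ca$, such that $\ex(z_t)$ contains no $s_n(u)$ with $u\ne t$.

For type I, put $C_n=A$ for all $n$. For type II, choose $C_n\in\bD^0_\gamma$ converging pointwise to $A$ (\cite[22.17]{Kec}). Prescribe the values of $q$ on $\dom q$. At $s_n(t)$, prescribe the value $1-b_t(n)$ if $n\in m_t$ and $t\in C_n$, and the value $b_t(n)$ otherwise. These prescriptions are consistent: a point that occurs more than once lies in none of the relevant sets $\ex(z_t)$, so it always receives its value under $X$. Let $I$ and $O$ be the sets of points with prescribed value $1$ and $0$.

Note that $s_n$ is a homeomorphic embedding on the clopen set $\{t:n\in m_t\}$. For type II, the sets $I$ and $O$ are thus $\bS^0_\gamma$, and some $\tilde X\in\Lambda$ separates them. For type I, let $L=\{s_0(t):t\in\Ca\}$. No other prescription concerns a point of $L$, and $I\setminus L$ and $O\setminus L$ are $\sigma$-compact. So Lemma \ref{extend} with $g=s_0^{-1}$ gives $\tilde X\in\Lambda$ that obeys all prescriptions.

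In both cases $\tilde X\models q$, so $Y_\nu(\tilde X)\in\Gamma$ by (a$'$). By the definition of a test, $\{t:w_t\in Y_\nu(\tilde X)\}$ is $A$ or its complement. This contradicts the assumption on $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The non-self-dual Wadge classes within $\bD^0_2$, other than $\{\emptyset\}$ and $\{\Ca\}$, are the classes $D_\eta(\bS^0_1)$ and their duals (\cite{Wad}). So if $\Lambda\subseteq\bD^0_2$, then $\Lambda$ is standard and Theorem \ref{B} applies. Otherwise a complete set $A$ of $\Lambda$ lies in $\bD^0_{\gamma+1}\setminus\bD^0_\gamma$ for some finite $\gamma\ge2$. By Wadge's lemma, $\Gamma\subseteq\Lambda\cap\check\Lambda$. The latter class contains neither $A$ nor its complement, so Theorem \ref{strict} applies.
\end{proof}

\section{The landscape of structure functionals}
\subsection{The role of set theory}
First, $F_\sigma$ is the exact limit of what $\ZFC$ can settle in this way.

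\begin{cor}\label{line}
Let $\Gamma\not\subseteq\bS^0_2$ be a pointclass of Borel sets. If $\VL$, then $\Omega_\Gamma$ is equivalent to $\exists^3$ given $\exists^2$. If $\Cov$ holds, then $\Omega_\Gamma$ does not compute $\exists^3$, even together with a definable functional of type two.
\end{cor}
\begin{proof}
By Wadge's lemma $\bP^0_2\subseteq\Gamma$, so the first part is the result of \cite{NS24} for $\Omega_{G_\delta}$. The second is Theorem \ref{B} with $\Lambda=\bS^1_1$.
\end{proof}

Thus the strictness of the sequence $(\Omega_{\bS^0_\xi})_{3\le\xi<\omega_1}$ is independent of $\ZFC$, provided an inaccessible cardinal is consistent. The same goes for the statement that $\Omega_C+\Su^2$ computes $\exists^3$, which holds if $\VL$ (\cite[\S3.2]{NS24}). Large cardinals decide these questions.

\begin{cor}\label{large}
If there is a proper class of Woodin cardinals, then the conclusions of Theorems \ref{B} and \ref{C} hold for every projective $F$.
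\end{cor}
\begin{proof}
We may take $\Gamma$ to be $\check\Lambda$ or $\Lambda\cap\check\Lambda$, respectively. Values of nodes are defined by induction over the reals, so each conclusion is a statement about $L(\mathbb R)$ with real parameters. By Woodin's theorem, set forcing does not change the truth of such statements (\cite[\S3.1]{Lar}). They hold after the L\'evy collapse of an inaccessible, by Lemma \ref{solovay}.
\end{proof}

\subsection{Suprema of Baire functions}
For $1\le\xi<\omega_1$, let $\mathsf{sup}_\xi$ be the partial functional that maps each $f:[0,1]\to[0,1]$ of Baire class $\xi$ to its supremum. No representation of $f$ as a limit is supplied. Recall that $\Omega_C$ is equivalent to the same operation on upper semi-continuous functions.

\begin{cor}
In $\ZFC$ we have $\Omega_C<\mathsf{sup}_1<\mathsf{sup}_2$. If $\VL$, then all $\mathsf{sup}_\xi$ with $\xi\ge2$ are equivalent to $\exists^3$. Under $\Cov$, or given a proper class of Woodin cardinals, $\mathsf{sup}_\xi<\mathsf{sup}_{\xi'}$ whenever $\xi<\xi'$.
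\end{cor}
\begin{proof}
A function has Baire class $\xi$ just in case it is $\bS^0_{\xi+1}$-measurable. Characteristic functions of subsets of the middle-third set give $\Omega_{\bD^0_{\xi+1}}\le\mathsf{sup}_\xi$. Pulling back the sets $\{f>q\}$, for rational $q$, along binary expansions gives $\mathsf{sup}_\xi\le\Omega_{\bS^0_{\xi+1}}$. Since $L_2\subseteq\bD^0_2$, and $\bP^0_{\xi+1}\subseteq\bD^0_{\xi'+1}$ for $\xi<\xi'$, the assertions follow from Theorems \ref{A} and \ref{B} and the two previous corollaries.
\end{proof}

\subsection{An exception at rank $\omega$}
Let $\Lambda^-$ be the class of sets $Y$ such that each point \emph{of $Y$} has a neighbourhood in which $Y$ has finite Borel rank. Let $\Lambda^+$ be its dual. Both are pointclasses of Borel sets, contain the closed sets and are closed under intersection with them.

\begin{thm}[$\ZFC$]\label{exc}
We have $\Lambda^+\not\subseteq\Lambda^-$, but $\Omega_{\Lambda^+}\le\Omega_{\Lambda^-}$.
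\end{thm}
\begin{proof}
If $A_n$ has finite rank greater than $n$, then $\{0^\omega\}\cup\bigcup_n0^n1A_n$ lies in $\Lambda^+\setminus\Lambda^-$. Given $X\in\Lambda^+$, we can use $\exists^2$ to compute the characteristic function of
\[
Y=\{(p,(x_n)_n):p\notin X,\ x_n{\restriction}n=p{\restriction}n\text{ for all }n,\ x_n\in X\text{ for all large }n\}.
\]
If $p\notin X$, then $X$ has finite rank in some clopen $V\ni p$. The part of $Y$ with first coordinate in $V$ then has finite rank as well. So $Y\in\Lambda^-$, and we may ask whether $Y$ is empty. If it is not, then $X\ne\emptyset$. If it is, then $X$ is closed, and we apply $\Omega_{\Lambda^-}$ to $X$ itself.
\end{proof}

\section{Some open problems related to the hierarchy}
Theorem \ref{B} does not compare dual pairs of non-standard classes. Theorem \ref{strict} does not cover the classes that lie between $\bigcup_{\xi<\lambda}\bS^0_\xi$ and $\bD^0_\lambda$ for a limit ordinal $\lambda$, which is where Theorem \ref{exc} lives.

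\begin{problem}
Assuming $\Cov$, list all non-self-dual Borel Wadge classes $\Lambda$, closed under intersection with closed sets, such that $\Omega_\Lambda\le\Omega_{\check\Lambda}$.
\end{problem}

Our consistency proof for the hierarchy beyond $F_\sigma$ uses an inaccessible cardinal, and we do not know whether this is necessary.

\begin{problem}
Are the conclusions of Theorems \ref{B} and \ref{C} consistent relative to $\ZFC$ alone?
\end{problem}

\end{document}
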